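\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Invariant measures of conformal foliations]{Invariant measures, minimal sets, and rigidity of conformal foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghys conjectured that a transversely conformal foliation of a closed manifold with a diffuse invariant transverse measure is Riemannian. In codimension at least three, we prove this in three cases: the support of the measure has an interior point, it contains a non-amenable minimal set, or it contains a minimal set whose leaves are simply connected with one end. We deduce that every conformal foliation of codimension at least three by planes of dimension at least two is Riemannian. In the first case we also prove equicontinuity for foliations of class $C^1$ with a merely continuous conformal structure. We do not prove the conjecture in full.
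\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $M$ is a closed connected manifold.

Invariant transverse measures govern the dynamics of conformal foliations. Deroin and Kleptsyn showed that, if there is no such measure, then the foliation has finitely many minimal sets and its holonomy contracts along almost every Brownian path \cite[Theorem 1.1]{DK07}. Atoms of an invariant measure come from compact leaves. For \emph{diffuse} measures, that is, non-zero measures without atoms, one expects the following.

\begin{conj}[Ghys, see {\cite[Section 1.1]{DK07}}]\label{conj: ghys}
A transversely conformal foliation of $M$ of codimension $q\geq 2$ with a diffuse invariant transverse measure is Riemannian.
\end{conj}

Asuke proved the conjecture for transversely flat foliations and measures of full support \cite{Asu96,Asu98}. Tarquini proved it for minimal foliations with $q\geq 3$ \cite{Tar04}. For holomorphic foliations of codimension one on compact K\"ahler manifolds, see Touzet \cite{Tou15}. In the theorems of Asuke and Tarquini the measure sees the whole manifold. Here we treat measures whose support may have holes.

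\smallskip

\noindent\textbf{Invariant measures}. By a \emph{conformal foliation} we mean a $C^\infty$ foliation which either has codimension $q\geq 3$ and a $C^\infty$ invariant transverse conformal structure, or has codimension $q=2$ and is transversely M\"obius. Our main result is:

\begin{thm}\label{thm: main}
Let $\Ff$ be a conformal foliation of $M$ and $\mu$ a diffuse invariant transverse measure. Assume that one of the following holds.
\begin{enumerate}
\item $\Supp\mu$ has an interior point.
\item $\Supp\mu$ contains a minimal set which is not amenable.
\item $\Supp\mu$ contains a minimal set all of whose leaves are simply connected and have one end.
\end{enumerate}
Then $\Ff$ is Riemannian: its transverse conformal class contains an invariant $C^\infty$ metric.
\end{thm}

Amenability is recalled in Definition \ref{defn: amenable}. Case (1) contains the theorems of Asuke and Tarquini for smooth foliations. Cases (2) and (3) put no condition on the size of the support. Theorem \ref{thm: main} falls short of Conjecture \ref{conj: ghys}, and Section \ref{sec: remaining} describes what is left.

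The closest related work concerns the alternative ``Riemannian or transversely M\"obius'', proved by Tarquini for transversely analytic foliations \cite{Tar04}. Zhukova \cite{Zhu11} has stated this alternative for smooth foliations, together with a description of the minimal sets of non-Riemannian ones as attractors. We do not rely on these statements. We derive the alternative from case (1) when we need it, and we do not claim it as new.

\smallskip

\noindent\textbf{Foliations by planes}. By Sacksteder's theorem \cite{Sac65}, a $C^2$ foliation of codimension one without holonomy is topologically Riemannian. We obtain an analogue in higher codimension, in which no measure is assumed.

\begin{thm}\label{thm: planes}
Let $\Ff$ be a conformal foliation of $M$ whose leaves are simply connected and have one end. Then $\Ff$ is Riemannian. In particular, this holds if all leaves are diffeomorphic to $\Rr^k$ with $k\geq 2$.
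\end{thm}

\smallskip

\noindent\textbf{Foliations of class $C^1$}. The setting of \cite{DK07} is that of $C^1$ foliations, where there is no curvature tensor and no Cartan connection. The dynamical content of Theorem \ref{thm: main}(1) survives in this setting. Roughly speaking, a point is compressible if holonomy shrinks a transverse neighborhood of it to arbitrarily small size; see Definition \ref{defn: compressible}.

\begin{thm}\label{thm: c1}
Let $\Ff$ be a $C^1$ foliation of $M$ of codimension $q\geq 3$ with a continuous invariant transverse conformal structure. Then either $\Ff$ is equicontinuous, or its compressible points form a dense open set. In particular, if $\Ff$ has a diffuse invariant measure whose support has an interior point, then $\Ff$ is equicontinuous.
\end{thm}

Theorem \ref{thm: c1} fails in codimension one, even in class $C^\infty$: suspend a non-trivial diffeomorphism of the circle which fixes an interval pointwise.

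\smallskip

\noindent\textit{Sketch of the paper}. Section \ref{sec: prelim} contains an estimate for almost conformal maps of a ball and our conventions on holonomy. Section \ref{sec: incompressible} studies the set of points which are not compressible. We show that this set is everything as soon as it has interior, and that otherwise holonomy acts discretely on its minimal subsets. The main theorems are proved in Section \ref{sec: proofs}, and Section \ref{sec: remaining} discusses the remaining case.

\section{Preliminaries}\label{sec: prelim}

Let $G$ be the full M\"obius group of $S^q=\Rr^q\cup\{\infty\}$. It acts by isometries on the hyperbolic space $\Rr^q\times(0,\infty)$, whose last coordinate we call the height. We write $d$ for the chordal distance on $S^q$. Balls and diameters in $\Rr^q$ are Euclidean, and $\lambda B$ is the ball with the same center as $B$ and $\lambda$ times its radius.

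We use the \emph{convergence property}: a sequence $k_n\to\infty$ in $G$ has a subsequence with points $\alpha,\omega\in S^q$ such that $k_n\to\alpha$ locally uniformly off $\omega$, and $k_n^{-1}\to\omega$ locally uniformly off $\alpha$.

\subsection{Almost conformal maps}

\begin{defn}
Let $\kappa>1$. If $q\geq 3$, a \emph{$\kappa$-map} is a $C^1$ embedding $h$ of a domain of $\Rr^q$ into $\Rr^q$ with $\|Dh\|\,\|(Dh)^{-1}\|\leq\kappa$ everywhere. If $q=2$, a $\kappa$-map is the restriction of a M\"obius map.
\end{defn}

We need two standard facts on quasiconformal maps.
\begin{itemize}
\item[(Q1)] The $\kappa$-maps from a fixed domain to a fixed bounded set are locally equicontinuous. Every locally uniform limit of them is constant or injective \cite[\S\S19, 21]{Vai71}.
\item[(Q2)] For every $\eta>0$ there is $\kappa>1$ with the following property. For every $\kappa$-map $h$ on a ball $B$ of radius $R$, there is $\varphi\in G$ with $|\varphi^{-1}h(z)-z|\leq\eta R$ on $(1-\eta)B$.
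\end{itemize}
To see (Q2), take $\kappa_n$-maps of the unit ball with $\kappa_n\to1$, and compose them with M\"obius maps so that they fix three given points. They subconverge to a $1$-quasiconformal embedding \cite[\S\S19, 21, 37]{Vai71}, which is M\"obius by Liouville's theorem \cite{Geh62}.

The next lemma holds up to the boundary of the ball, and it is false for holomorphic maps of a disc. It is a weak form of Reshetnyak's stability theory \cite{Res94}. We include a proof.

\begin{lem}\label{lem: ball}
There are $\kappa>1$ and $c_0>0$, depending only on $q$, such that the following hold for every $\kappa$-map $h$ on a ball $B$ of radius $R$ with $\diam h(B)\leq 1$.
\begin{enumerate}
\item $h(B)$ contains a ball of radius $c_0\diam h(B)$.
\item If $\diam h(\frac12B)\geq\delta>0$, then $|h(z)-h(z')|\leq\omega_\delta(|z-z'|/R)$ for all $z,z'\in B$. Here $\omega_\delta$ is a modulus of continuity depending only on $q$ and $\delta$.
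\end{enumerate}
\end{lem}

\begin{proof}
We choose a small $\theta\in(0,\frac12]$, then a much smaller $\eta$, and then $\kappa$ by (Q2). For each ball $B'=B(a',R')\subset B$, let $\varphi_{B'}$ be given by (Q2), and put
$$p_{B'}:=(a',R'),\qquad \Phi(B'):=\varphi_{B'}(p_{B'}).$$
By a degree argument, $\varphi_{B'}(\frac78B')\subset h(B')$. Suppose that $B''\subset B'$ has radius $R''\geq\theta R'$. Then $\varphi_{B'}^{-1}\varphi_{B''}$ moves the points of $\frac12B''$ by at most $2\eta R''/\theta$. So for $\eta$ small, the hyperbolic distance satisfies
\begin{equation}\label{eq: close}
\dist\big(\Phi(B''),\varphi_{B'}(p_{B''})\big)\leq 1.
\end{equation}

For $z\in B$ let $B_j(z):=z+2^{-j}(B-z)$. These balls are nested, and $p_{B_j(z)}$ is within distance $1$ of $(z,2^{-j}R)$. By \eqref{eq: close},
$$\big|\dist\big(\Phi(B_i(z)),\Phi(B_j(z))\big)-|i-j|\log2\big|\leq 3\quad\text{if }2^{-|i-j|}\geq\theta.$$
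For $\theta$ small, the local-to-global principle and the Morse lemma \cite[Chapter 3]{CDP90} apply. Thus $(\Phi(B_j(z)))_j$ is a quasi-geodesic with uniform constants, at uniformly bounded Hausdorff distance from a geodesic ray starting at $\Phi(B)$. This ray ends at $h(z)$. Indeed, the sets $\varphi_{B_j(z)}(\frac12B_j(z))$ shrink to $h(z)$, and their visual measure seen from $\Phi(B_j(z))$ is a positive constant.

(1) Let $D:=\diam h(B)$, and choose $z,z'$ with $|h(z)-h(z')|\geq D/2$. The geodesic joining $h(z)$ and $h(z')$ reaches height $D/4$. Since triangles are thin, one of the two corresponding rays passes within bounded distance of its top. Hence some $\Phi(B')$ has height $H\geq c_1D$, with $c_1>0$ uniform. Invariance of the Poisson kernel gives
$$|\varphi_{B'}'(w)|\geq\frac{HR'}{|w-a'|^2+R'^2}\geq\frac{H}{2R'}\quad\text{for }w\in B'.$$
So the ball $\varphi_{B'}(\frac12B')\subset h(B)$ has radius at least $H/4$.

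(2) We may assume that $B$ is the unit ball and $\varphi_B(0)=0$. We have $\diam\varphi_B(\frac78B)\leq1$ and $\diam\varphi_B(\frac34B)\geq\delta$. By the convergence property, $\varphi_B$ lies in a compact subset of $G$ depending only on $\delta$. So on $h(B)$ the Euclidean metric is comparable to the visual metric seen from $\Phi(B)$.

If $|z-z'|\leq2^{-j}$, then $B_j(z)\cap B_j(z')$ contains a ball of radius $2^{-j-1}$. By \eqref{eq: close}, $\Phi(B_j(z))$ and $\Phi(B_j(z'))$ are at bounded distance. Therefore the visual distance between $h(z)$ and $h(z')$ is at most $Ce^{-\beta j}$, with uniform $C,\beta>0$.
\end{proof}

\subsection{Holonomy}

Let $\Ff$ be a conformal foliation or a foliation as in Theorem \ref{thm: c1}. Fix $\kappa$ as in Lemma \ref{lem: ball}.

Cover $M$ by finitely many foliated charts $W_a$, with projections $\pi_a:W_a\to T_a$ onto balls $T_a\subset\Rr^q$ of diameter at most $1$. Let $T:=\bigsqcup T_a$, and let $\Gamma$ be the holonomy pseudogroup on $T$. We normalize the conformal structure to be Euclidean at the center of each $T_a$, and we take the charts small. Then every element of $\Gamma$ with connected domain is a $\kappa$-map. When $\Ff$ is transversely M\"obius, we use M\"obius charts.

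We identify saturated subsets of $M$ with $\Gamma$-invariant subsets of $T$. An invariant measure is a $\Gamma$-invariant Borel measure on $T$ which is finite on compact sets.

Choose open product boxes $V_a\Subset W_a$ which still cover $M$, and let $V:=\bigsqcup\pi_a(V_a)\Subset T$. We call $g\in\Gamma$ \emph{bounded} if $\dom g\Subset T$ and $g$ extends to an element of $\Gamma$ defined near $\overline{\dom g}$. By compactness of the sets $\overline V_a\cap\overline V_b$, there are $\rho>0$ and a finite set $\Gg=\Gg^{-1}$ of bounded elements with connected domains, with the following property. Near each $p\in V_a\cap V_b$ we have $\pi_b=g\circ\pi_a$ for some $g\in\Gg$ whose domain contains $\overline B(\pi_a(p),\rho)$ and whose range contains $\overline B(\pi_b(p),\rho)$. We also require the $\rho$-neighborhood of $V$ to be relatively compact in $T$.

\begin{defn}[Chains]
A \emph{chain} from $x_0\in V$ is a sequence $g_1,\dots,g_n\in\Gg$, with $n\geq0$, such that the points $x_i:=g_i(x_{i-1})$ lie in $V$ and
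$$\overline B(x_{i-1},\rho)\subset\dom g_i,\qquad \overline B(x_i,\rho)\subset\dom g_i^{-1}.$$
Its \emph{endpoint} is $x_n$ and its \emph{composite} is $g_n\circ\dots\circ g_1$.
\end{defn}

Chains can be reversed, and a chain from $x$ is a chain from all points near $x$. Cutting a leafwise path into pieces which lie in the boxes $V_a$ produces a chain. So every germ of $\Gamma$ from $V$ to $V$ is the germ of the composite of a chain. This is compact generation in the sense of Haefliger \cite{Hae02}.

\begin{defn}[Equicontinuity]
We call $\Ff$ \emph{equicontinuous} if for every $\epsilon>0$ there is $r>0$ with the following property. Every germ of $\Gamma$ from a point $x\in V$ to $V$ extends to an element of $\Gamma$ on $B(x,r)$ whose image has diameter at most $\epsilon$.
\end{defn}

\begin{defn}[Amenability]\label{defn: amenable}
A minimal set $Y$ is \emph{amenable} if there are Borel maps $x\mapsto\lambda^n_x$ on $Y\cap V$, where $\lambda_x^n$ is a probability measure on $\Gamma x\cap V$, such that $\|\lambda_x^n-\lambda_y^n\|_{1}\to0$ whenever $x$ and $y$ lie in the same orbit.
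\end{defn}

\section{Incompressible sets of conformal foliations}\label{sec: incompressible}

\subsection{Compressible points}

In this subsection and the next, $\Ff$ may be of class $C^1$, as in Theorem \ref{thm: c1}.

\begin{defn}\label{defn: compressible}
A point $x\in T$ is \emph{compressible} if there are a ball $U\ni x$, a finite set $\mathcal S$ of bounded elements of $\Gamma$, and products $w_n$ of elements of $\mathcal S$, defined on $U$, such that $\diam w_n(U)\to0$. We denote by $N$ the set of points which are not compressible.
\end{defn}

The set $N$ is closed and invariant. If $\mu$ is a diffuse invariant measure, then $\mu(U)=\mu(w_n(U))\to0$, because the sets $w_n(U)$ stay in a compact set. Hence
\begin{equation}\label{eq: support}
\Supp\mu\subset N.
\end{equation}

\begin{lem}\label{lem: chains compress}
If $y\in V$ is compressible, then there are a ball $U'\ni y$ and chains from $y$ whose composites $h_n$ are defined on $U'$ and satisfy $\diam h_n(U')\to0$.
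\end{lem}

\begin{proof}
Take $U,\mathcal S,w_n$ as in the definition. Let $Z\subset T$ be a compact set containing the domains and ranges of the elements of $\mathcal S$. Choose $f_0,\dots,f_l\in\Gamma$ and compact sets $Z_j\subset\dom f_j$ covering $Z$, such that $f_j(Z_j)\subset V$. We take $f_0=\mathrm{id}$ and $Z_0=\{y\}$.

Let $s\in\mathcal S$, extended near the closure of its domain. The set of $z\in Z_j\cap\overline{\dom s}$ with $s(z)\in Z_{j'}$ is compact. Near each such $z$ we have $f_{j'}\circ s=h\circ f_j$, where $h$ is the composite of a chain from $f_j(z)$. The same chain works for nearby points. So there is $\epsilon>0$ such that, for all $s,j,j',z$, such an identity holds on $B(z,\epsilon)$.

By (Q1), there is a ball $U'\ni y$ whose images under all partial products of all the $w_n$ have diameter less than $\epsilon$. Concatenating the chains above, we find for each $n$ an index $j$ such that $f_j\circ w_n$ agrees on $U'$ with the composite of a chain from $y$.
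\end{proof}

\subsection{Incompressible sets with interior}

Round balls also underlie Asuke's argument in the flat case \cite{Asu96}. Here we use a ball which touches the boundary of $N$ from the inside.

\begin{thm}\label{thm: interior}
If $N$ has an interior point, then $N=T$ and $\Ff$ is equicontinuous.
\end{thm}

\begin{proof}
Let $W$ be the interior of $N$. It is invariant.

\medskip
\noindent\textbf{Step 1}. \emph{For every $\epsilon>0$ there is $r(\epsilon)>0$ such that $\diam h(B)\leq\epsilon$ whenever $B\subset W$ is a ball of radius at most $r(\epsilon)$ and $h$ is a product of elements of $\Gg$ defined on $B$.}

Otherwise we find such $B_n$ and $h_n$ with $\diam B_n\to0$ and $\diam h_n(B_n)>\epsilon$. By Lemma \ref{lem: ball}(1), $h_n(B_n)\subset W$ contains a ball $B(z_n,c_0\epsilon)$. The points $z_n$ subconverge to some $z\in N$. The maps $h_n^{-1}$ then shrink $B(z,c_0\epsilon/2)$, a contradiction.

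\medskip
\noindent\textbf{Step 2}. \emph{We have $W=T$.}

Suppose not. As $M$ is connected, $W$ has a boundary point, and by invariance it has one in $V$. Take $a\in W$ very close to this point, and let $B=B(a,R)$ be the largest ball centered at $a$ and contained in $W$. Then $\overline B\not\subset W$. We may assume that $2B\subset V$ and $R<\min\{\rho/4,r(\rho/2)\}$.

Since $a\in N$, there is $\delta>0$ such that $\diam h(\frac12B)\geq\delta$ for every product $h$ of elements of $\Gg$ defined on $\frac12B$. Choose $s\in(0,1)$ with $\omega_\delta(s)<\rho/4$, and let $B^+:=(1+s)B$. If such a product $h$ is defined on $B^+$, then Step 1 and Lemma \ref{lem: ball}(2) give
$$\diam h(B^+)\leq\diam h(B)+2\omega_\delta(s)<\rho.$$
By induction on the length, the composite of every chain from a point of $B^+$ is therefore defined on all of $B^+$.

Suppose that some $y\in B^+$ is compressible. The maps $h_n$ of Lemma \ref{lem: chains compress} are defined on $B^+$ and shrink an open subset of it. By (Q1) they subconverge to a constant on $B^+$. This contradicts $\diam h_n(\frac12B)\geq\delta$. Hence $B^+\subset N$, so $\overline B\subset W$, a contradiction.

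\medskip
\noindent\textbf{Step 3}. Let $\epsilon<\rho$ and $r\leq\min\{r(\epsilon),\epsilon/2\}$. By Steps 1 and 2 and induction, the composite of every chain from $x\in V$ is defined on $B(x,r)$ and has image of diameter at most $\epsilon$. So $\Ff$ is equicontinuous.
\end{proof}

\subsection{From equicontinuity to a metric}

The following criterion is of a known type, cf. \cite{Tar04}. We give a proof, in which the use of scalar curvature follows Schoen \cite{Sch95}.

\begin{prop}\label{prop: metric}
An equicontinuous conformal foliation is Riemannian.
\end{prop}

\begin{proof}
Take $r<\rho$ from the definition of equicontinuity with $\epsilon=\rho/2$.

\medskip
\noindent\textbf{Step 1}. \emph{The $2$-jets of the germs of $\Gamma$ from $V$ to $V$ lie in a compact set of invertible $2$-jets.}

Extend such a germ at $x$ to a map $h$ on $B(x,r)$. If $q=2$, apply Cauchy's estimates to $h$ and to the extension of the inverse germ. Let $q\geq3$. Let $g$ be a smooth metric on $T$ in the conformal class, with scalar curvature $R_g$, and write $h^*g=u^{4/(q-2)}g$. Then
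$$\tfrac{4(q-1)}{q-2}\,\Delta_gu=\big(R_g-(R_g\circ h)\,u^{4/(q-2)}\big)u.$$
The volume of $h(B(x,r))$ is bounded. By Gehring's theorem \cite{Geh73}, $Dh$ is therefore bounded in $L^p(B(x,r/2))$ for some uniform $p>q$. So the coefficient of $u$ on the right is bounded in $L^{p/2}$, and $u$ is bounded in $L^2$. As $p/2>q/2$, Moser iteration \cite{Ser64} bounds $u$ on $B(x,r/4)$. The equation then bounds $du(x)$.

Applying the bound on $u$ to the inverse germ, we get a positive lower bound for $u(x)$. Finally, the transformation law of the Christoffel symbols under the isometry $h$ from $u^{4/(q-2)}g$ to $g$ bounds $D^2h(x)$.

Every compact subset of $T$ is carried into $V$ by finitely many bounded elements. So the same conclusion holds for the germs between any two compact subsets of $T$.

\medskip
\noindent\textbf{Step 2}. Let $\pi:\mathcal P\to T$ be the bundle of conformal $2$-frames, or of M\"obius frames if $q=2$. The lifts of the elements of $\Gamma$ preserve the Cartan connection \cite[Chapter IV]{Kob72}, hence a Riemannian metric on $\mathcal P$. Let $O\Subset\mathcal P$ be an open set with $\pi(O)\supset V$, and let $V'$ be the $\rho$-neighborhood of $V$. By Step 1, the open set $C:=\Gamma O\cap\pi^{-1}(V')$ is relatively compact in $\mathcal P$.

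Choose $\tau>0$ such that, for every $p$ within distance $\tau$ of $C$, the $\tau$-ball about $p$ is a normal ball and projects into $B(\pi(p),r)$. Let $\chi\geq0$ be a smooth function supported in $(-1,1)$ with $\chi(0)>0$. For $p\in\pi^{-1}(V)$ put
$$w(p):=\int_C\chi\big(\dist(p,p')^2/\tau^2\big)\,dp'.$$
The function $w$ is smooth, its support is proper over $V$, and it does not vanish identically on any fiber.

Let $w(p)>0$, and let $h$ extend a germ from $\pi(p)$ to $V$. Its lift maps the $\tau$-ball about $p$ isometrically onto the $\tau$-ball about $h(p)$. Both balls lie over $V'$, and $\Gamma O$ is invariant, so $w(h(p))=w(p)$. By symmetry, $w$ is invariant.

Each $p\in\mathcal P_x$ determines an inner product $g_p$ on the tangent space at $x$, for which the underlying frame is orthonormal. Then $x\mapsto\int_{\mathcal P_x}w(p)g_p\,dp$ is a smooth invariant metric on $V$ in the conformal class. It extends to $T$ by invariance.
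\end{proof}

\subsection{Minimal sets of M\"obius foliations}

In this subsection $\Ff$ is transversely M\"obius. Every germ of $\Gamma$ is the germ of a unique element of $G$, which we call its \emph{value}. For a chain we write $k_i$ for the value of $g_i\circ\dots\circ g_1$, with $k_0=1$. We call the $k_i$ the \emph{partial values}, and $k_n$ the value, of the chain.

\begin{lem}\label{lem: bounded}
If the values of the chains from some $x\in V$ lie in a compact subset of $G$, then $\Ff$ is Riemannian.
\end{lem}

\begin{proof}
Let $Z\subset T$ be a compact set containing $x$ and the ranges of the elements of $\Gg$. The values of all germs from $x$ to $Z$ also lie in a compact set $\Kk$. So there is a ball $B\subset V$ about $x$ which each of these values maps to a set of diameter less than $\rho$.

By induction, the composite of every chain from a point of $B$ is defined on $B$, and its value lies in $\Kk$. By Lemma \ref{lem: chains compress}, $B\subset N$. We conclude by Theorem \ref{thm: interior} and Proposition \ref{prop: metric}.
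\end{proof}

We call a chain \emph{$c$-separated} from $\xi\in S^q$ if $d(x_i,k_i\xi)\geq c$ for $0\leq i\leq n$.

\begin{lem}\label{lem: separated}
For every $c>0$ there is a compact set $\Kk_c\subset G$ with the following property. If a chain from a point of $N\cap V$ is $c$-separated from some $\xi$, then its partial values lie in $\Kk_c$.
\end{lem}

\begin{proof}
It is enough to bound the value $k_n$. Choose $m_i$, in a compact subset of $G$ depending only on $c$, with $m_i(x_i)=0$ and $m_i(k_i\xi)=\infty$. Then $m_ik_im_0^{-1}=\lambda_iO_i$, where $\lambda_i>0$ and $O_i$ is orthogonal.

Suppose that $\log\lambda_n$ is unbounded along a sequence of such chains. After reversing them if necessary, we may assume that $\lambda_n\to0$. After deleting the steps which precede the largest $\lambda_i$, we may also assume that $\lambda_i\leq1$ for all $i$. Then there is $r>0$, depending only on $c$, such that $k_i(B(x_0,r))\subset B(x_i,\rho)$ for all $i$.

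So the composites are defined on $B(x_0,r)$, and the diameters of their images tend to $0$. An accumulation point of the initial points $x_0$ is compressible and lies in $N$, a contradiction.
\end{proof}

We now attach a Lie algebra to the closure of $\Gamma$, as is done for pseudogroups of isometries \cite{Sal88}. For a ball $U\Subset T_a$, let $H(U)$ be the closure in $G$ of the set of $k$ which restrict to an element $U\to T_a$ of $\Gamma$. Let $\fg_x$ be the set of $X\in\operatorname{Lie}G$ such that $\exp(tX)\in H(U)$ for some ball $U\ni x$ and all small $|t|$.

\begin{lem}\label{lem: lie}
\begin{enumerate}
\item $\fg_x$ is a Lie algebra, and $\fg_x\subset\fg_y$ for all $y$ near $x$.
\item If $k$ is the value of a germ from $x$ to $y$, then $\operatorname{Ad}(k)\fg_x=\fg_y$.
\item If $x\in U$, then every element of $H(U)$ close enough to $1$ lies in $\exp\fg_x$.
\end{enumerate}
\end{lem}

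\begin{proof}
Let $U'\Subset U$ be balls containing $x$. A product of elements of $H(U)$ lies in $H(U')$ if all its partial products map $\overline{U'}$ into $U$. Likewise, the inverse of an element of $H(U)$ close to $1$ lies in $H(U')$. So the proof of Cartan's closed subgroup theorem applies after shrinking $U$ finitely many times. We recall the steps.

The formula $\exp(X+X')=\lim_n(\exp(X/n)\exp(X'/n))^n$ shows that $\fg_x$ is a vector space. Applied to a basis, it gives a single ball $U'\ni x$ with $\exp X\in H(U')$ for all small $X\in\fg_x$. In particular $\fg_x\subset\fg_y$ for $y\in U'$. For $X,X'\in\fg_x$ and small $t$ we have $\operatorname{Ad}(\exp tX')X\in\fg_x$, and hence $[X',X]\in\fg_x$. This proves (1). Conjugation gives (2).

For (3), let $k_n\in H(U)$ tend to $1$. Write $k_n=\exp(X_n)\exp(Z_n)$, where $X_n\in\fg_x$, $Z_n$ lies in a fixed complement of $\fg_x$, and both tend to $0$. Then $\exp Z_n\in H(U'')$ for a fixed ball $U''\ni x$. Suppose that $Z_n\neq0$ infinitely often, and let $Z$ be a limit point of $Z_n/|Z_n|$. For small $|t|$, $\exp(tZ)$ is a limit of powers of the $\exp Z_n$. So $Z\in\fg_x$, a contradiction.
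\end{proof}

\begin{prop}\label{prop: vanish}
Suppose that $\Ff$ is not Riemannian, and let $Y\subset N$ be a minimal set. Then for every $x\in Y$, the vector fields in $\fg_x$ vanish at $x$.
\end{prop}

\begin{proof}
An invariant lower semicontinuous function on $Y$ with finitely many values is constant. By Lemma \ref{lem: lie}, $\fg_x$ is therefore locally constant on $Y$.

Fix $x\in Y$, and use a M\"obius coordinate $z$ in which $x=\infty$. The elements of $\fg_x$ have the form
$$X(z)=2\langle b,z\rangle z-|z|^2b+Az+v,\qquad b,v\in\Rr^q,\quad A\in\Rr I\oplus\mathfrak{so}(q),$$
and $X$ vanishes at $x$ if and only if $b=0$. Let $\fb$ be the space of vectors $b$ which occur, and $\fa$ the space of matrices $A$ which occur with $b=0$. By the first sentence of the proof, $\dim\fb$ is constant on $Y$, and then so is $\dim\fa$. Suppose that $\fb\neq0$.

We have $\fa\subset\mathfrak{so}(q)$. Otherwise the flow of some element of $\fg_x$ maps a small closed ball containing $x$ into its interior. So does a nearby element of $\Gamma$, and its iterates compress $x$. Since $\fg_x$ is closed under brackets, we also have $\fa\fb\subset\fb$.

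Choose $X_j\in\fg_x$ whose vectors $b_j$ form an orthonormal basis of $\fb$. Using the Hilbert--Schmidt norm, put
$$Q(z):=\sum_j\dist\big(DX_j(z),\fa\big)^2,$$
where
$$DX_j(z)=A_j+2\big(\langle b_j,z\rangle I+zb_j^{\,t}-b_jz^t\big).$$
The function $Q$ does not depend on the choice of the $X_j$. A change of the coordinate $z$ is a similarity, and it multiplies $Q$ by a positive constant.

The quadratic part of $Q$ is positive definite. Indeed, if it vanishes at $z$, then $\langle b_j,z\rangle=0$ and $zb_j^{\,t}-b_jz^t\in\fa$ for all $j$. This matrix sends $b_j$ to $z$. So $z\in\fb\cap\fb^\perp=0$.

Hence $Q$ attains its minimum at a unique point $\xi(x)\in S^q\setminus\{x\}$. The map $\xi$ is continuous on $Y$, because the dimensions above are constant. By Lemma \ref{lem: lie}(2), $k_i\xi(x_0)=\xi(x_i)$ along every chain in $Y$. As $Y\cap\overline V$ is compact, there is $c>0$ such that every chain from $x\in Y\cap V$ is $c$-separated from $\xi(x)$. By Lemmas \ref{lem: separated} and \ref{lem: bounded}, $\Ff$ is Riemannian, a contradiction.
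\end{proof}

The main result of this subsection is the following discreteness statement.

\begin{thm}\label{thm: discrete}
Suppose that $\Ff$ is not Riemannian, and let $Y\subset N$ be a minimal set. For every compact set $\Kk\subset G$ there is an integer $D$ with the following property. For each $x\in Y\cap V$, the chains from $x$ whose partial values all lie in $\Kk$ have at most $D$ distinct endpoints.
\end{thm}

\begin{proof}
There is $r\in(0,\rho)$, depending only on $\Kk$, such that the composites of these chains are defined on $B(x,r)$. Suppose that the numbers of endpoints tend to infinity along a sequence $y_n\to y\in Y$.

By the pigeonhole principle, there are two such chains from $y_n$, with distinct endpoints in the same chart, whose values $v_n,v_n'$ satisfy $e_n:=v_n^{-1}v_n'\to1$. For large $n$, the restriction of $e_n$ to $B(y,r/2)$ lies in $\Gamma$, and $e_n(y_n)\neq y_n$. By Lemma \ref{lem: lie}, $e_n\in\exp\fg_y\subset\exp\fg_{y_n}$ for large $n$. This contradicts Proposition \ref{prop: vanish}.
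\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\subsection{Supports with interior}

\begin{proof}[Proof of Theorem \ref{thm: c1} and Theorem \ref{thm: main}(1)]
Theorem \ref{thm: c1} follows from Theorem \ref{thm: interior} and \eqref{eq: support}. Adding Proposition \ref{prop: metric}, we get Theorem \ref{thm: main}(1).
\end{proof}

For cases (2) and (3) of Theorem \ref{thm: main} we argue by contradiction, and assume that $\Ff$ is not Riemannian. Then $\Ff$ is transversely M\"obius. Indeed, let $g$ be a metric in the conformal class. Consider the measure $|\mathrm{Weyl}_g|^{q/2}\,d\mathrm{vol}_g$ if $q\geq4$, and $|\mathrm{Cotton}_g|\,d\mathrm{vol}_g$ if $q=3$. It depends only on the conformal class, so it is invariant. Its density is continuous, so it vanishes by case (1). The Weyl--Schouten theorem and Liouville's theorem now provide M\"obius charts, which we use from here on.

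Let $Y\subset\Supp\mu$ be a minimal set. By \eqref{eq: support}, Theorem \ref{thm: discrete} applies to $Y$.

\subsection{Non-amenable minimal sets}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
We show that $Y$ is amenable. The stabilizer $S\subset G$ of $\infty$ is the group of similarities, which is amenable. Fix a left Haar measure $|\cdot|$ on $S$, and compact sets $F_n\subset S$ of positive measure with $|sF_n\triangle F_n|/|F_n|\to0$ for all $s\in S$.

Let $m_x(z):=(z-x)/|z-x|^2$. For $x\in Y\cap V$ and $s\in F_n$, let $E_n(x,s)$ be the set of endpoints of the chains from $x$ such that
$$m_{x_i}k_im_x^{-1}s\in F_n\quad\text{for all }i.$$
It contains $x$. The partial values of these chains lie in a compact set, so $E_n(x,s)$ is finite by Theorem \ref{thm: discrete}. Let $\lambda_x^n$ be the average, over $s\in F_n$, of the uniform probability measure on $E_n(x,s)$. There are only countably many words in $\Gg$, so $x\mapsto\lambda^n_x$ is Borel.

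Consider a chain of length one from $x$ to $y$, with value $k$, and let $\sigma:=m_ykm_x^{-1}\in S$. Since chains can be reversed, $E_n(y,\sigma s)=E_n(x,s)$ whenever $s$ and $\sigma s$ both lie in $F_n$. Thus
$$\|\lambda_x^n-\lambda_y^n\|_1\leq|\sigma F_n\triangle F_n|/|F_n|\to0.$$
Any two points of $V$ in the same orbit are joined by a chain. So $Y$ is amenable.
\end{proof}

\subsection{Leaves with one end}

\begin{proof}[Proof of Theorem \ref{thm: main}(3)]
Assume that the leaves of $Y$ are simply connected and have one end. In particular, they are non-compact and of dimension at least $2$. Distances in leaves refer to a Riemannian metric on $M$. We use the following consequence of the Mayer--Vietoris sequence.
\begin{itemize}
\item[$(*)$] If $I$ is a compact connected domain with smooth boundary in a simply connected manifold $L$, then each component of $L\setminus I$ has connected boundary.
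\end{itemize}

\medskip
\noindent\textbf{Step 1}. \emph{For every $R$ there is $R'$ with the following property. If $L\subset Y$ is a leaf and $I\subset L$ is a non-empty compact set of diameter at most $R$, then the bounded components of $L\setminus I$ lie within distance $R'$ of $I$.}

Let $p\in Y$. Its leaf has one end, so it contains a compact connected smooth domain $\Delta$ which contains the $(R+1)$-ball about $p$ and has connected complement. By $(*)$, $\partial\Delta$ is connected. As the leaf has no holonomy, $\Delta$ has a foliated product neighborhood.

So for $p'\in Y$ near $p$, the $R$-ball about $p'$ in its leaf lies in a copy $\Delta'$ of $\Delta$ of bounded diameter. The complement of $\Delta'$ in this leaf is connected, because $\partial\Delta'$ is, and it is unbounded. Hence, if $p'\in I$, the bounded components of the complement of $I$ lie in $\Delta'$. We conclude by compactness of $Y$.

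\medskip
\noindent\textbf{Step 2}. \emph{There is $\delta>0$ with the following property. Let $k$ be the value of a chain from $x\in Y\cap V$ to $x'$. If $d(x,\xi)<\delta$ and $d(x',k\xi)<\delta$, then the germ of $k$ at $\xi$, from the chart of $x$ to the chart of $x'$, belongs to $\Gamma$.}

We may assume that $\xi\neq x$. Let $L$ be the leaf of $x$. For $p\in L\cap V_a$, let $k_{a,p}$ be the value of the holonomy from $x$ to $\pi_a(p)$. It is well defined because $L$ is simply connected. Let $(\theta_a)$ be a smooth partition of unity subordinate to $(V_a)$, and put
$$t_a(p):=d(\pi_a(p),k_{a,p}\xi),\qquad t:=\sum_a\theta_at_a.$$
Each $t_a$ is constant on plaques. The finitely many values of the elements of $\Gg$ are bi-Lipschitz for $d$. So there is a constant $C$, independent of $x$ and $\xi$, with
$$C^{-1}t\leq t_a\leq Ct\ \text{ on }L\cap V_a,\qquad|\nabla\log t|\leq C\ \text{ on }L.$$

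Fix $\epsilon_0>0$ such that $y\in V$ and $d(y,z)\leq C\epsilon_0$ imply $z\in B(y,\rho)$. Let $\epsilon\in[\epsilon_0/2,\epsilon_0]$ be a regular value of $t$. We call the components of $\{t\geq\epsilon\}$ \emph{islands}.

A path in an island gives a chain which is $(\epsilon_0/2C)$-separated from the corresponding image of $\xi$. By Lemma \ref{lem: separated} and Theorem \ref{thm: discrete}, each island is covered by a uniformly bounded number of plaques of the boxes $V_a$. So the islands are compact, and their diameters are at most some $R$ independent of $x$ and $\xi$. Let $R'$ be given by Step 1.

Let $p,p'\in L$ lie on the plaques of $x,x'$. Then $t(p),t(p')\leq C\delta$. Choose $\delta$ with $C\delta e^{CR'}<\epsilon_0/2$. Then $p$ and $p'$ are at distance more than $R'$ from every island $I$. So both lie in the unbounded component $E_I$ of $L\setminus I$. By $(*)$, $\partial E_I\subset\{t=\epsilon\}$ is connected.

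Take a path from $p$ to $p'$. It meets finitely many islands. For each of them in turn, if the path still meets $I$, replace the part between its first and last points on $\partial E_I$ by a path in $\partial E_I$. We obtain a path from $p$ to $p'$ in $\{t\leq\epsilon\}$.

This path gives a chain from $x$ to $x'$, whose value is again $k$, and along which $k_i\xi\in B(x_i,\rho)$ for all $i$. Its composite is therefore defined near $\xi$, and it equals $k$ there.

\medskip
\noindent\textbf{Step 3}. Fix $x\in Y\cap V$. By Lemma \ref{lem: bounded}, there are chains from $x$ with values $v_n\to\infty$. Pass to a subsequence which has the convergence property and along which the endpoints $v_n(x)$ converge. If $v_n(x)\not\to\alpha$, then $x=\omega$, and we reverse the chains.

In either case, after renaming, we have chains from points $y_n\in Y\cap V$ with values $v_n$ such that
$$y_n\to y\in Y,\qquad v_n(y_n)\to\alpha,\qquad v_n\to\alpha\ \text{ locally uniformly off }\omega.$$
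Since $y\in\Supp\mu$ and $\mu$ has no atoms, there is a compact set $A$ in the chart of $y$ with $\mu(A)>0$, $\omega\notin A$, and $d(y,\xi)<\delta/2$ for all $\xi\in A$.

For large $n$, Step 2 applies to every $\xi\in A$. Hence $\mu(v_n(A))=\mu(A)$. But the sets $v_n(A)$ stay in a compact subset of $T$ and their diameters tend to $0$. So $\mu(v_n(A))\to0$, a contradiction.
\end{proof}

\subsection{Foliations by planes}

\begin{proof}[Proof of Theorem \ref{thm: planes}]
Let $Y$ be a minimal set. By \cite[Section 1.2]{DK07}, a minimal set of a transversely conformal foliation of a compact manifold either carries an invariant transverse measure or contains a leafwise loop with hyperbolic holonomy. The leaves are simply connected, so $Y$ is the support of an invariant measure $\mu$. There is no compact leaf, so $\mu$ has no atom. We conclude by Theorem \ref{thm: main}(3).
\end{proof}

\section{The remaining case of Ghys's conjecture}\label{sec: remaining}

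Our results reduce Conjecture \ref{conj: ghys}, for smooth foliations of codimension $q\geq3$, to the following statement, which we do not prove.

\begin{conj}\label{conj: rest}
Let $\Ff$ be a transversely M\"obius foliation of $M$, and $\mu$ a diffuse invariant measure. Assume that $\Supp\mu$ is nowhere dense, and that every minimal set in $\Supp\mu$ is amenable and satisfies the conclusion of Theorem \ref{thm: discrete}. Then $\Ff$ is Riemannian.
\end{conj}

The model case is a minimal set of Denjoy type, whose leaves have two ends. There an island can disconnect the leaf, so the detours in the proof of Theorem \ref{thm: main}(3) are not available.

For transversely holomorphic foliations of complex codimension one which are not transversely M\"obius, Lemma \ref{lem: ball} fails, and our methods do not apply.

\end{document}
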